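# ENUMERATIVE INVARIANTS OF $\mathbf P^n$ WITH FIXED COMPLEX STRUCTURE IN LARGE GENUS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a finite formula for the number of maps from a fixed general curve of genus $g$ to $\mathbf P^n$ that meet general linear subspaces. For each $n$ it holds in every degree and in all but finitely many genera. It also holds for every curve of genus at most two, and so it covers Ionel's genus one invariants. The main step is a Petri theorem for chains of special divisors with arbitrary multiplicities, proved using hyperbolic surfaces of large injectivity radius.

## 0. Introduction

Let $C$ be a smooth complex projective curve of genus $g$. How many maps $C\to\mathbf P^n$ of degree $d$ meet a given collection of linear subspaces?

To state the question precisely, fix $1\le r\le n$ with $\rho=g-(r+1)(g-d+r)\ge0$. Suppose that $C$ is a *Petri curve*: the map $H^0(L)\otimes H^0(K-L)\to H^0(K)$ is injective for every line bundle $L$. This holds for general curves [G] and for all curves of genus $\le2$. The degree $d$ maps whose image spans an $r$-plane then form a smooth variety $\mathcal M$ of dimension $\rho+(r+1)(n+1)-1$.

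Choose general linear subspaces $\Lambda_1,\dots,\Lambda_k$ of codimensions $c_i\ge1$, and general points $x_1,\dots,x_l\in C$, where $0\le l\le k$ and
$$\sum c_i=\dim\mathcal M+k-l .$$
Let $N$ be the number of tuples $(f,p_1,\dots,p_k)\in\mathcal M\times C^k$ with $f(p_i)\in\Lambda_i$ for all $i$ and $p_i=x_i$ for $i\le l$. The classical problem is the case $r=n$, with only enough points fixed to remove the continuous automorphisms of $C$.

In genus zero that problem was solved in [KM] and [RT]. In genus one it was solved by Pandharipande [P] for $n=2$ and by Ionel [I] for all $n$. Zinger treated genus two in $\mathbf P^2$ and $\mathbf P^3$ [Z1], see also [KQR], and genus three in $\mathbf P^2$ [Z2]. The recent tropical treatments [CK], [CDM] concern genus one. In arbitrary genus, Farkas–Lian [FL] and Lian [L] studied the case $l=k$, where no point moves.

With moving points a new difficulty appears in higher genus: $N$ depends on the special divisors of $C$ and on their multiplicities. Already in genus three, a hyperflex lowers the count [AF], [Z2]. A general formula requires ruling out all such coincidences. We do this, for each $r$, in all sufficiently large genera.

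**Theorem 0.1.** *For every $r$ there is a number $g_0(r)$ with the following property. Let $C$ be a general curve of genus $g\ge g_0(r)$, or any curve of genus $g\le2$. Then for all $n,d,l$ and $c_i$ as above,*
$$N=\sum_{w}\sum_{\xi}\frac{\operatorname{mult}(\xi)}{e_w}\;I_{g,d}(\xi,w)\prod_{i=1}^k h_{c_i-|J_i|+1}\big(\lambda_{w(j)}:j\in J_i\big).\tag{0.1}$$
*Here $w$ runs over the injections $\{0,\dots,r\}\to\{0,\dots,n\}$, and $\xi$ runs over the rigid forests of Definition 2.1.*

All terms are defined in Section 2.1. The integer $\operatorname{mult}(\xi)$ is a determinant, and $I_{g,d}$ is a coefficient of an explicit rational function. The genus enters only as an exponent in that function.

The coincidences are excluded by the following result.

**Theorem 0.2.** *Let $C$ be a general curve of genus $g\ge g_0(r)$. Let $P_1\le\dots\le P_r$ be any effective divisors on $C$, and suppose that $1,f_1,\dots,f_j$ is a basis of $H^0(P_j)$ for each $j$. If $\omega_j\in H^0(K-P_j)$ and*
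$$\omega_1\,df_1+\dots+\omega_r\,df_r=0,\tag{0.2}$$
*then all the $\omega_j$ vanish.*

I do not prove these statements in every genus. For $r\ge3$ and $3\le g<g_0(r)$, formula (0.1) is proved here only for curves satisfying the dimension condition of Definition 1.1. The bound $g_0(r)$ given by the proof is very large.

Relations such as (0.2) go back to Arbarello and Cornalba [AC]. The closest earlier dimension theorem is that of Farkas [F], which treats one subseries of a linear series; we need complete flags. The estimate in Section 1.2 is of the kind used for limit multiplicities [DW]. The algebraicity argument in Section 1.5 is that of [B] and [BM], and the use of adjoint divisors to classify large families of curves follows [LRT]. Complete collineations were brought to fixed-domain counts by Lian [L]. The degeneration in Section 2.4 is the mixed subdivision method of [HS].

## 1. Analysis

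### 1.1 Setup

**Definition 1.1.** A Petri curve is *$r$-ordinary* if the following holds. Fix integers $i_1,\dots,i_r$ and $0\le m_{1b}\le\dots\le m_{rb}$, for $b=1,\dots,s$. Then the tuples of distinct points $(q_1,\dots,q_s)$ for which the divisors $P_j=\sum_b m_{jb}q_b$ satisfy
$$h^0(P_j)\ge j+1,\qquad h^1(P_j)=i_j\qquad(1\le j\le r)$$
form a set of dimension at most $s-\sum i_j$. Negative dimension means that the set is empty.

**Outline of the proof of Theorem 0.1.** Section 2 proves (0.1) for every $r$-ordinary curve. By the next proposition, it then remains to prove Theorem 0.2.

A relation (0.2) on the general curve makes the maps $f=(1:f_1:\dots:f_r)$ lift to a family of curves tangent to a contact distribution. A bound on sections of vector bundles shows that large subfamilies sweep out proper subvarieties $Y\subset\mathbf P^r$. So many curves can lie on $Y$ only if $Y$ is a quadric. Quadrics are excluded by Petri's condition.

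**Proposition 1.2.** *Every curve of genus $\le2$ is $r$-ordinary. If Theorem 0.2 holds in genus $g\ge3$ for all $r'\le r$, then the general curve of genus $g$ is $r$-ordinary.*

**Proof.** For $g\le1$ no $P_j$ is special. For $g=2$ only $P_1$ can be special. In that case $P_1\sim K$, which is a nontrivial condition on the points, and $i_1=1$.

Let $g\ge3$. Refine the chain $0\le P_1\le\dots\le P_r$ so that it grows by one point at a time, and replace $P_j$ by the first member with $j+1$ sections. This does not decrease $h^1(P_j)$. Discard the nonspecial $P_j$ and the points that no longer occur.

Special divisors have bounded degree. We are therefore left with finitely many loci in $M_{g,s}$, each defined by $h^0(P_j)=j+1$ for $j\le r'$. It suffices to show that a component $Z$ dominating $M_g$ has codimension at least $\sum h^1(P_j)$.

Let $v\in H^1(T_C(-\sum q_b))$ be tangent to $Z$ at a general point. The functions $f_j$ extend along $Z$, so the obstructions $v\cdot df_j\in H^1(P_j)$ vanish. By Serre duality, $v$ annihilates $\omega\,df_j\in H^0(2K+\sum q_b)$ for all $\omega\in H^0(K-P_j)$. By Theorem 0.2 these conormal vectors span a space of dimension $\sum h^1(P_j)$. $\square$

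We use two standard properties of Petri curves. If $A$ moves in a pencil, then $\deg A\ge g/2+1$ and $H^0(K-2A)=0$. The second follows from the base point free pencil trick.

### 1.2 Sections of vector bundles

**Lemma 1.3.** *Let $\varepsilon>0$. For all large $g$ there is a nonempty subset of $M_g$, open in the classical topology, whose curves have the following property. If all Harder–Narasimhan slopes of a bundle $E$ are at most $g-1$, then*
$$h^0(E)\le\varepsilon g\operatorname{rank}E .$$

**Proof.** The largest systole of a closed hyperbolic surface of genus $g$ tends to infinity with $g$ [LP], [KS]. So for fixed $R$ and large $g$, the surfaces of systole greater than $2R$ form a nonempty open set. Let $C$ be one of them.

By filtering $E$, we may assume that it is stable of slope $\mu\le g-1$. It then has a Hermitian metric of constant central curvature, by the Narasimhan–Seshadri theorem [D]. Uniformize $C$ by the unit disc, centred at any point $x$. On the disc, $E$ has a holomorphic frame in which
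$$|s|^2=(1-|z|^2)^{\mu/(g-1)}\sum_a|s_a|^2 .$$
The ball $B_R$ of radius $R$ embeds in $C$. The mean value inequality gives
$$\|s\|_{L^2}^2\ge I_R\,|s(x)|^2,\qquad I_R=\int_{B_R}(1-|z|^2)\,dA=8\pi\log\cosh(R/2).$$
Hence an orthonormal basis $\{s^\nu\}$ of $H^0(E)$ satisfies $\sum_\nu|s^\nu(x)|^2\le\operatorname{rank}E/I_R$. Integrating over $C$ gives $h^0(E)\le4\pi(g-1)\operatorname{rank}E/I_R$. Now take $R$ large. $\square$

### 1.3 Relations that come from a quadric

**Lemma 1.4.** *Let $C$ be a Petri curve with a nontrivial relation (0.2). Then $f(C)$ lies on no irreducible quadric $\{Q=0\}\subset\mathbf P^r$ to which the covector $(\omega_1,\dots,\omega_r)$ is conormal along the curve.*

**Proof.** Suppose that it does. Put $f_0=1$, identify linear forms with elements of $V=\langle f_0,\dots,f_r\rangle$, and let $Q_j\in V$ be the partial derivatives of $Q$. Then $\omega_j=\eta Q_j$ for $j\ge1$, where $\eta\ne0$ is a meromorphic differential. By Euler's identity, $\eta Q_0=-\sum f_j\omega_j$ is holomorphic. Set
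$$W_j=\langle f_0,\dots,f_j\rangle,\qquad U_j=\langle Q_j,\dots,Q_r\rangle,\qquad V'=\sum_j W_j\cap U_j .$$
We have $\eta W_jU_j\subset H^0(K)$. Since the $W_j$ increase, $\eta V'V'\subset H^0(K)$.

Choose a basis of $V$ adapted to both filtrations. The tensor $\sum f_j\otimes Q_j$ is symmetric and lies in $\sum W_j\otimes U_j$. Suppose that a basis tensor $b\otimes b'$ occurs in it. Then $b\in W_j$, $b'\in U_j$ for some $j$, and by symmetry $b'\in W_{j'}$, $b\in U_{j'}$ for some $j'$. If $j\le j'$ then $b\in V'$, and otherwise $b'\in V'$.

So $Q\in V'\cdot V$. Since $Q$ is irreducible, $V'$ contains two independent elements $b,b'$. Put $\phi=b'/b$. Both $\eta b^2$ and $\eta b^2\phi^2$ are holomorphic, so $\eta b^2$ vanishes on twice the polar divisor of $\phi$. This is impossible on a Petri curve. $\square$

### 1.4 The contact form

Suppose that Theorem 0.2 fails for the general curve of genus $g$. After lowering $r$ we may assume $\omega_r\ne0$. Then $r\ge2$, and Riemann–Roch gives
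$$\deg P_r\le g-1+r.\tag{1.1}$$
Put $m_0=\lceil2r\varepsilon g\rceil+r^2$. We take $\varepsilon$ small and then $g$ large, so that Lemma 1.3 applies and
$$4r\,8^r(4r+2)^r\,m_0<g/2.\tag{1.2}$$
We will reach a contradiction.

By (1.1), the counterexamples form finitely many algebraic families, and one of them dominates $M_g$. So there is a ball $Z$ in the open set of Lemma 1.3, with universal curve $\mathcal C\to Z$, over which $P_j,f_j,\omega_j$ vary holomorphically. We may assume that:

* the $P_j$ are supported on disjoint sections $q_b$;
* every fibre $C_z$ is a Petri curve;
* no fibre has a map of degree between $2$ and $g+r$ onto a curve of positive genus. Curves with such a map have at most $2g-2$ moduli.

Each map $f:C_z\to\mathbf P^r$ is birational onto its image. Otherwise it would factor through a pencil $A$. Since its image has degree at least two, $P_r-2A$ would have a section, and then so would $K-2A$.

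For $v\in T_zZ$, choose local lifts $\tilde v$ to $\mathcal C$ tangent to the sections $q_b$, and put
$$\alpha(v)=\sum_j\tilde v(f_j)\,\omega_j .$$
By (0.2) this does not depend on the lift. It is holomorphic because $\tilde v(f_j)$ has poles bounded by $P_j$. We obtain a linear map $\alpha:T_zZ\to H^0(C_z,K)$. Shrink $Z$ so that its rank $a$ is constant. Then
$$a\le g,\qquad\dim\ker\alpha=3g-3-a .$$

Consider the meromorphic map
$$\Psi=(f_1,\dots,f_r,\ \omega_1/\omega_r,\dots,\omega_{r-1}/\omega_r):\mathcal C\dashrightarrow\mathbf C^{2r-1}.$$
On the target, let $\vartheta=dX_r+\sum_{j<r}X_{r+j}\,dX_j$. Then $\Psi^*\vartheta$ vanishes on vertical vectors, and $\alpha(v)=\omega_r\,\Psi^*\vartheta(\tilde v)$.

Let $v^\sharp$ be the derivative $\tilde v(\Psi)$ modulo the tangent line of $\Psi(C_z)$. It is a rational section of a normal bundle of rank $2r-2$. Define $v^\flat$ in the same way using $f$.

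If $v,v'$ are vector fields in $\ker\alpha$, Cartan's formula gives
$$\alpha([v,v'])=-\omega_r\,d\vartheta(v^\sharp,v'^\sharp).\tag{1.3}$$
The right side is well defined. Indeed, for vertical $\partial$, the form $\Psi^*\vartheta$ vanishes on $\partial$, on $\tilde v$ and on the vertical field $[\partial,\tilde v]$, so $\Psi^*d\vartheta(\partial,\tilde v)=0$. Formula (1.3) also holds after base change.

Let $\mathcal W$ be a small ball around a general point of the fibre power $\mathcal C^m$. We shrink it freely so that all ranks under discussion take their generic values. At $w=(z,y_1,\dots,y_m)\in\mathcal W$, let $\mathcal D_w\subset T_w\mathcal W$ be the common kernel of $\alpha$ and of the differentials of $\Psi(y_1),\dots,\Psi(y_m)$. Projection to $T_zZ$ identifies it with
$$\{v\in\ker\alpha:\ v^\sharp(y_1)=\dots=v^\sharp(y_m)=0\}.$$
In particular,
$$\operatorname{rank}\mathcal D\ge3g-3-a-2rm.\tag{1.4}$$

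**Lemma 1.5.** *For $m\ge m_0$ the distribution $\mathcal D$ is integrable.*

**Proof.** Fix $z$. Let $\mathcal G$ be the $\mathcal O_{C_z}$-module generated by the rational sections $v^\sharp$ with $v\in\ker\alpha$. It is a vector bundle of rank less than $2r$. The left side of (1.3) is holomorphic, so $\omega_r\,d\vartheta$ defines a pairing $\mathcal G\otimes\mathcal G\to K$.

Let $\mathcal G_+\subset\mathcal G$ be the part of the Harder–Narasimhan filtration with slopes greater than $g-1$. The slopes of $K\otimes\mathcal G_+^*$ are less than $g-1$, so the pairing vanishes on $\mathcal G_+$.

By Lemma 1.3, $h^0(\mathcal G/\mathcal G_+)\le m_0$. A section of $\mathcal G$ vanishing at $m$ general points therefore lies in $\mathcal G_+$. So the right side of (1.3) vanishes on $\mathcal D_w$ for a dense set of $w$, and hence for all $w$. The bracket of two sections of $\mathcal D$ thus lies in $\ker\alpha$. It also annihilates the functions $\Psi(y_i)$, so it lies in $\mathcal D$. $\square$

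### 1.5 The variety swept out by a leaf

Let $\mathcal E$ be the bundle on $C_z$ generated by the $v^\flat$ with $v\in\mathcal D_w$. These normal vectors are annihilated by $(\omega_1,\dots,\omega_r)$, so $\operatorname{rank}\mathcal E\le r-2$. The rank does not increase with $m$. Hence there is a value
$$m=(4r+2)^i\,m_0,\qquad0\le i\le r-2,$$
at which the rank is the same as at $m+M$, where $M=(4r+1)m$. Fix this $m$. The equality of ranks implies:

$(*)$ *The sections $v^\flat$, $v\in\mathcal D_w$, that vanish at $M$ further general points still generate $\mathcal E$ generically.*

The map $\mathcal D_w\to H^0(\mathcal E)$ is injective. Otherwise $f(C_z)$ would be constant along the flow of a nonzero vector field in $\mathcal D$. Its normalization $C_z$ would then be constant, although $\mathcal D$ injects into $TZ$. By (1.2) and (1.4), $\mathcal D\neq0$, so $\mathcal E\ne0$. Write $\operatorname{rank}\mathcal E=y-1$, so that $2\le y\le r-1$.

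By $(*)$, every nonzero quotient bundle of $\mathcal E$ has more than $M$ independent sections. Lemma 1.3 then shows that all slopes of $\mathcal E$ exceed $g-1$. Applying the same lemma to $K\otimes\mathcal E^*$ gives
$$h^1(\mathcal E)\le m_0.\tag{1.5}$$

Let $Y=Y_w\subset\mathbf P^r$ be the Zariski closure of the union of the curves $f(C_z)$ in the local leaf of $\mathcal D$ through $w$. It is irreducible and spans $\mathbf P^r$.

**Lemma 1.6.** *The variety $Y$ has dimension $y$. The covector $(\omega_1,\dots,\omega_r)$ is conormal to $Y$ along a general curve of the leaf. The $M$-tuples of points lying on one curve of the leaf are Zariski dense in $Y^M$.*

**Proof.** On the family of curves over the leaf, the map $f$ has constant rank $y$ near a general point of $C_z$. There it is a submersion onto a $y$-dimensional manifold, in which the curve has normal bundle $\mathcal E$. So $\dim Y\ge y$.

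Take a polynomial of degree at most $t$ that does not vanish on $Y$. Its pullback to the family vanishes along $C_z$ to some finite order $i$. The leading term is a section of $\operatorname{Sym}^i\mathcal D_w^*\otimes\mathcal O(tP_r)$. By the local description it lies in the subbundle $\operatorname{Sym}^i\mathcal E^*(tP_r)$ generically, and hence everywhere. So the Hilbert function of $Y$ is at most
$$\sum_{i\ge0}h^0\big(\operatorname{Sym}^i\mathcal E^*(tP_r)\big).$$
The slopes of $\mathcal E$ are positive, so only terms with $i=O(t)$ contribute. Since $\operatorname{Sym}^i\mathcal E^*$ is a subbundle of a trivial bundle, each term is at most $t\deg P_r+1$ times its rank. The sum is $O(t^y)$, and so $\dim Y=y$.

The tangent space of $Y$ along a general curve of the leaf is therefore spanned by the tangent line and the $v^\flat$. This gives the second assertion. By $(*)$, evaluation at $M$ general points has rank $My$, which gives the third. $\square$

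After shrinking $\mathcal W$, the variety $Y_w$ depends holomorphically on $w$. To see this, consider the pairs consisting of $w$ and an effective $y$-cycle of degree $\delta$ whose support contains $Y_w$. They form an analytic set that is proper over $\mathcal W$. By Baire's theorem it surjects onto $\mathcal W$ for some $\delta$. For the least such $\delta$, it is generically the graph of $w\mapsto Y_w$.

Let $S$ be the Zariski closure of the image of this map in the Chow variety. Resolve the total space of the family over $S$. After shrinking $S$ and $\mathcal W$, we obtain a smooth family of resolutions $\tilde Y\to Y$. We may assume that the family of curves lifts to it holomorphically, because the indeterminacy of the lift has codimension at least two and so misses the general curve.

Let $H$ be the hyperplane class on $\tilde Y$, and put
$$p(t)=h^0(K_{\tilde Y}+tH),\qquad e=(K_{\tilde Y}+yH)\cdot C_z .$$

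**Lemma 1.7.** *We have $e\le a+3rm$ and $a\le2^{r+1}p(y+2)$.*

**Proof.** The bundle $\mathcal E$ is a subsheaf of full rank in the normal sheaf of $C_z\to\tilde Y$ modulo torsion. So $\deg\mathcal E\le-K_{\tilde Y}\cdot C_z+2g-2$. By (1.4), (1.5) and Riemann–Roch,
$$3g-3-a-2rm\le h^0(\mathcal E)\le-K_{\tilde Y}\cdot C_z+(3-y)(g-1)+m_0 .$$
Also $H\cdot C_z\le g-1+r$ by (1.1). Hence $e\le a+2rm+m_0+yr\le a+3rm$.

For the second inequality, let $F$ be a local lift to $\mathbf C^{r+1}$ of the map from the family of resolutions to $\mathbf P^r$. Let $\partial_1,\dots,\partial_y$ be coordinate fields on $\tilde Y$. For $v\in T_w\mathcal W$, the expression
$$F\wedge\partial_1F\wedge\dots\wedge\partial_yF\wedge\partial_vF$$
is a global section of $\mathcal O(K_{\tilde Y}+(y+2)H)\otimes\bigwedge^{y+2}\mathbf C^{r+1}$, linear in $v$. If it vanishes, the motion of the curve in the direction $v$ is tangent to $Y$. Then $\alpha(v)=0$ by Lemma 1.6. Since $T_w\mathcal W\to T_zZ$ is onto, the bound on $a$ follows. $\square$

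### 1.6 Completion of the proof

We use Kawamata–Viehweg vanishing: on a smooth projective variety, $K+D$ has no higher cohomology if $D$ is nef and big.

Cut $\tilde Y$ by $y-1$ general hyperplanes to obtain a smooth curve $\Sigma$. By vanishing, $H^0(K_{\tilde Y}+yH)$ surjects onto $H^0(K_\Sigma+H)$. So the degree $\delta$ of $Y$ satisfies
$$\delta\le p(y)+1.\tag{1.6}$$
For integers $t\ge1$, vanishing also shows that $p(t)$ is a polynomial whose $y$-th difference is $\delta$. It is nondecreasing, so
$$p(t+y)\le\delta+(2^y-1)\,p(t+y-1).$$
Using this for $t=1,2$ gives
$$p(y+2)\le4^y\,(p(y)+1).\tag{1.7}$$

By the last assertion of Lemma 1.6, the restriction of $K_{\tilde Y}+yH$ to a general curve of the leaf has at least $\min(p(y),M)$ independent sections. We use this twice.

First, $a\le g$ gives $e\le g+3rm$. By Lemma 1.3, a line bundle of this degree has at most $\varepsilon g+3rm+1\le4rm$ sections. Since $4rm<M$, we get $p(y)\le4rm$. Lemma 1.7 and (1.7) now improve the bound on $a$ to
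$$a\le3r\,8^r m .$$

Second, this gives $e\le4r\,8^rm<g/2$ by (1.2). A line bundle of this degree on a Petri curve has at most one section. So $p(y)\le1$, and $\delta\le2$ by (1.6).

An irreducible proper subvariety of degree at most two that spans $\mathbf P^r$ is a quadric hypersurface. By Lemma 1.6, this contradicts Lemma 1.4. Choose $g_0(r)$ so that the argument applies to all $r'\le r$. This proves Theorem 0.2. $\square$

**Remark 1.8.** For $r=2$ no estimate is needed. Here $v^\flat=0$ for every $v\in\ker\alpha$, and $\ker\alpha\ne0$, which contradicts the birationality of $f$. So one can take $g_0(1)=g_0(2)=3$.

## 2. Computations

In this section $C$ is any $r$-ordinary curve. Chow groups have rational coefficients.

### 2.1 Notation

A *forest* is a finite union of rooted binary trees, where a single leaf counts as a tree. It has $k$ marked leaves, labelled $1,\dots,k$. Every other leaf is unlabelled and carries one of the colours $0,\dots,r$. Each tree contains a marked leaf, and each colour occurs at most $d$ times.

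For a vertex $v$ that is not a leaf, let $\nu_j(v)$ be the number of leaves of colour $j$ descending from $v$. Fix integers $\gamma_{ij}$ for $1\le i\le k$ and $0\le j\le r$.

**Definition 2.1.** A *metric forest* $\xi$ is a forest together with numbers $o_1,\dots,o_r\ge0$ and a number $\ell_v>0$ for each non-leaf vertex. Let $J_i\subset\{0,\dots,r\}$ be the set of $j$ that minimize
$$\gamma_{ij}+o_1+\dots+o_j+\sum_{v\text{ an ancestor of }i}\nu_j(v)\,\ell_v.\tag{2.1}$$
For each $i$, equate one minimal expression with the others. This gives $\sum(|J_i|-1)$ linear equations in the $\ell_v$ and the nonzero $o_j$. We call $\xi$ *rigid* if this system has a unique solution.

We take $\gamma$ *generic*: every solvable system of this kind has linearly independent equations, even if nonbinary trees are allowed. This excludes finitely many hyperplanes. There are finitely many rigid forests, and each has a square system. Let $\operatorname{mult}(\xi)$ be the absolute value of its determinant, taken to be $1$ for the empty system.

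Let $\lambda_0,\dots,\lambda_n$ be variables. At the end they may be replaced by any distinct numbers. Let $h_m$ be the complete symmetric polynomial of degree $m$, with $h_m=0$ for $m<0$. For an injection $w$, put
$$e_w=\prod_{j=0}^r\ \prod_{m\notin\{w(0),\dots,w(j)\}}(\lambda_{w(j)}-\lambda_m),\qquad a_j=u_{j-1}-u_j+\lambda_{w(j-1)}-\lambda_{w(j)},$$
where $0\le m\le n$ in the product, and $a_j$ is defined for $1\le j\le r$.

Number the trees of $\xi$ by $b=1,\dots,s$. Let $b(i)$ be the tree containing the marked leaf $i$. Let $\nu_{jb}$ be the number of leaves of colour $j$ in tree $b$, and set
$$d_j=\sum_b\nu_{jb},\qquad\bar u_j=u_j-\sum_b\nu_{jb}t_b .$$
Let $\Delta$ be the coefficient of $t_0$ in
$$\det\Big(\bar u_j\delta_{jj'}+t_0+\sum_b\nu_{jb}\nu_{j'b}t_b\Big)_{0\le j,j'\le r}.$$
Finally, $I_{g,d}(\xi,w)$ is the coefficient of $t_1\cdots t_s\,(u_0\cdots u_r)^{-1}$ in
$$\Delta^g\ \prod_{i\le l}t_{b(i)}\ \prod_{j<j'}(u_{j'}-u_j)\ \prod_{j=0}^r\bar u_j^{\,d_j-d-1}\prod_{j:\ o_j=0}a_j^{-1}.\tag{2.2}$$
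Powers of $\bar u_j$ are expanded in the $t_b$, and $a_j^{-1}$ is expanded as a power series in the $u$'s.

### 2.2 Localization

The variety $G=G^r_d(C)$ of linear series $(L,V)$ is smooth and projective of dimension $\rho$ [ACGH]. Fix a Poincaré bundle $\mathcal L$ that is trivial over one point of $C$.

A point of $\mathcal M$ is a base point free series together with a surjection $\mathbf C^{n+1}\to V$, up to scale. So $\mathcal M$ is a dense open subset of the bundle $\mathcal K\to G$ of complete collineations from $\mathbf C^{n+1}$ to $V$. This bundle is smooth and projective [V].

Let $\Gamma\subset\mathcal K\times C^k\times(\mathbf P^n)^k$ be the closure of the graph of evaluation. Let $H_i$ and $\eta_i$ be the hyperplane class and the point class on the $i$-th factors. The boundary of $\Gamma$ has smaller dimension than $\Gamma$. Generic smoothness and Kleiman's transversality theorem therefore give
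$$N=\deg\big(\Theta\cap[\Gamma]\big),\qquad\Theta=\prod_iH_i^{c_i}\prod_{i\le l}\eta_i .$$

Let the torus $T$ act on the coordinates $z_0,\dots,z_n$ with weights $\lambda_0,\dots,\lambda_n$. A fixed complete collineation is a sequence of rank one maps, supported in turn on coordinates $z_{w(0)},\dots,z_{w(r)}$. So for each $w$ the fixed locus contains one copy of the bundle $\mathrm{Fl}\to G$ of flags $W_0\subset\dots\subset W_r=V$, with $\dim W_j=j+1$. There are no other fixed points.

Let $X\to\mathrm{Fl}$ be the affine bundle of splittings $W_j=U_0\oplus\dots\oplus U_j$, and put $u_j=c_1(U_j^*)$. Give $N_j=\operatorname{Hom}(U_{j-1},U_j)$ the weight $\lambda_{w(j-1)}-\lambda_{w(j)}$, so that $c_1^T(N_j)=a_j$. Let $A\to X$ be the total space of $\bigoplus_{j=1}^rN_j$, with tautological sections $\tau_j$. The equivariant Chow rings of $A$, $X$ and $\mathrm{Fl}$ agree.

A point of $A$ determines sections $0\ne s_0\in U_0$ and $s_j=\tau_js_{j-1}$, up to a common scalar. Let $\Gamma_A$ be the closure of the graph of
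$$A\times C^k\dashrightarrow(\mathbf P^r)^k,\qquad p_i\mapsto[s_0(p_i):\dots:s_r(p_i)],$$
where $\mathbf P^r$ is the coordinate subspace given by $w$. Let $\beta_w$ be the equivariant pushforward of $\Theta\cap[\Gamma_A]$ to $A$.

**Lemma 2.2.** $\displaystyle N=\sum_w\int_{\mathrm{Fl}}\frac{\beta_w}{e_w\,a_1\cdots a_r}.$

**Proof.** Let $B$ be the affine space of $(r+1)\times(n+1)$ matrices $(b_{jm})$ with $b_{j,w(j)}=1$ and $b_{j,w(i)}=0$ for $i<j$. Its tangent weights have product $e_w$. The rule $z_m\mapsto\sum_jb_{jm}s_j$ defines an equivariant map $A\times B\to\mathcal K$.

On the splittings adapted to a fixed opposite flag, this is the standard chart on complete collineations given by Gaussian elimination. So the map is smooth, and the preimage of the fixed component is the zero section $X$. The normal bundle of that component thus has Euler class $e_wa_1\cdots a_r$.

The pullback of $\Gamma$ to $A\times B$ is the image of $\Gamma_A\times B$ under the linear embeddings $\mathbf P^r\to\mathbf P^n$ parametrized by $B$. It is flat over $B$, with fibre $\Gamma_A$ at the origin. So the pushforward of $\Theta\cap[\Gamma]$ to $\mathcal K$ restricts to $\beta_w$. Now apply the localization formula [EG]. $\square$

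### 2.3 Letting the zeros move freely

Let $C_d$ be the symmetric power, and put $S=(C_d)^{r+1}\times C^k$, with points $(D_0,\dots,D_r,p_1,\dots,p_k)$. On $A\times S$ consider the line bundles
$$M_{ij}=N_1\otimes\dots\otimes N_j\otimes\mathcal O(D_j)|_{p_i}.$$
Each has the section $\tau_1\cdots\tau_j\,1_{D_j}(p_i)$. These define a rational section of the fibre product $\mathcal P$ of the $k$ bundles $\mathbf P(\bigoplus_jM_{ij})$. Let $\Gamma'\subset\mathcal P$ be its closure.

Setting $D_j=\operatorname{div}U_j$ defines a regular embedding $\iota:A\times C^k\to A\times S$. Along it $\mathcal O(D_j)=U_j^*\otimes\mathcal L$, so $\iota^*\mathcal P=A\times C^k\times(\mathbf P^r)^k$ equivariantly.

The next lemma is the only place where the dimension condition of Definition 1.1 is used.

**Lemma 2.3.** $\iota^![\Gamma']=[\Gamma_A]$.

**Proof.** Given $(\tau,D_0,\dots,D_r)$, let $q_1,\dots,q_s$ be the distinct points of $D_0$, and put $B_j=\min(D_0,\dots,D_j)$. Define the *type* to be the set $J=\{j:\tau_j=0\}$ together with the multiplicities of the $B_j$ at the $q_b$. Put
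$$\kappa=|J|+\sum_{j=0}^r\deg B_j-s\ \ge0 .$$
We compare the codimension of a type in $A$ with the dimension of the fibres of $\Gamma'\to A\times(C_d)^{r+1}$.

*Step 1. Each type has codimension at least $\kappa$ in $A$.* On $A$, the divisor $B_j$ is the base divisor of $W_j$. So $L=\mathcal O(B_0)$ and $W_j\subset H^0(P_j)$, where $P_j=B_0-B_j$. For fixed points $q_b$, such flags depend on at most
$$\sum_{j\ge1}\big(h^0(P_j)-1-j\big)=\sum_{j\ge1}\big(d-\deg B_j-g-j+h^1(P_j)\big)$$
parameters. Since $C$ is $r$-ordinary, the points depend on at most $s-\sum h^1(P_j)$ parameters. The claim follows by comparison with $\dim\mathrm{Fl}=(r+1)d-rg-r(r+1)/2$.

*Step 2. The fibre dimension depends only on the type.* Divide a fibre into pieces according to which $p_i$ equal which $q_b$. If $p_i\notin D_0$, the $i$-th rational section is regular, and $p_i$ contributes one free parameter.

For the other points, choose disjoint coordinate discs around the $q_b$ and local equations $\bar\phi_j$ of $D_j$ on each disc. These points contribute the set of simultaneous limits of
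$$[\phi_0(p_i):\tau_1\phi_1(p_i):\dots:\tau_1\cdots\tau_r\phi_r(p_i)].$$
Here $\tau$ and the $p_i$ tend to their given values, and $\phi_j\to\bar\phi_j$ on each disc. By Weierstrass preparation, we may let the $\phi_j$ be arbitrary holomorphic functions converging uniformly.

Multiplying $\bar\phi_j$ by a unit, or $\tau_j$ by a nonzero constant, only rescales the coordinates of the limits. The substitution $\phi_j\mapsto\phi_j+\sum_{j'<j}c_{j'j}\phi_{j'}$ changes the displayed points by a unipotent matrix with entries $c_{j'j}\tau_{j'+1}\cdots\tau_j$. This matrix converges, so the set of limits changes by an isomorphism. For general constants $c_{j'j}$, the new $\bar\phi_j$ are local equations of the $B_j$. This proves the claim.

*Step 3. If $\kappa>0$, the fibres have dimension at most $k+\kappa-1$.* Locally on $X$, the variety $\Gamma'$ is the product of $X$ with an irreducible variety birational to $\mathbf C^r\times S$. Taking $D_j$ to be $B_j$ plus general points gives a locus of the given type of codimension $\kappa$ in $\mathbf C^r\times(C_d)^{r+1}$. Its preimage has positive codimension. The bound follows from Step 2.

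By Steps 1 and 3, the part of $\iota^{-1}\Gamma'$ with $\kappa>0$ has dimension less than $\dim A+k$. Where $\kappa=0$, all $\tau_j$ are nonzero and $B_1=0$. There the rational section is regular, and its pullback is the reduced graph. The lemma follows. $\square$

### 2.4 Degeneration of the graph

Let $Y$ be a smooth $T$-variety with an invariant simple normal crossings divisor $\sum E_e$. Suppose that equivariant line bundles $M_{ij}$ on $Y$ have invariant sections with divisors $\sum_e\nu_{ije}E_e$. Let $\hat\Gamma$ be the closure of the resulting rational section of $\prod_i\mathbf P(\bigoplus_jM_{ij})$, the product being taken over $Y$.

Consider real vectors $\xi=(\xi_e)\ge0$ such that $Y_\xi=\bigcap_{\xi_e>0}E_e$ is nonempty. Define $J_i$, rigidity and $\operatorname{mult}(\xi)$ as in Section 2.1, using the expressions $\gamma_{ij}+\sum_e\nu_{ije}\xi_e$. Let $\mathcal P_\xi$ be the restriction of $\prod_i\mathbf P(\bigoplus_{j\in J_i}M_{ij})$ to $Y_\xi$.

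**Lemma 2.4.** *For generic $\gamma$, we have $[\hat\Gamma]=\sum_{\xi\text{ rigid}}\operatorname{mult}(\xi)[\mathcal P_\xi]$ equivariantly.*

**Proof.** Multiply the section of $M_{ij}$ by $t^{\gamma_{ij}}$, and take the closure of the graph over the $t$-line. This is a flat invariant family with fibre $\hat\Gamma$ at $t=1$. We compute the cycle of the fibre at $t=0$.

The question is local on $Y$. After dropping a smooth factor, we may assume that $Y=\mathbf C^q$ and that the sections are monomials. The normalization of the family is then a toric variety. Its fan subdivides $\mathbf R_{\ge0}^{q+1}$ into the common domains of linearity of the functions
$$(\xi,h)\mapsto\min_j\Big(\gamma_{ij}h+\sum_e\nu_{ije}\xi_e\Big).$$
The components of $\{t=0\}$ correspond to the rays through the points $(\xi,1)$ with $\xi$ rigid. By genericity, each such component maps onto $\mathcal P_\xi$, which has dimension $q$.

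Let $m$ be the common denominator of $\xi$. Then $t$ vanishes to order $m$ on the component. The character lattice of the component is $(\xi,1)^\perp$, and it projects to a sublattice of index $m$ in $\mathbf Z^q$. The characters of $\mathcal P_\xi$ are generated by the coordinates with $\xi_e=0$ and the ratios of coordinates within each $J_i$. They project to a sublattice of index $\operatorname{mult}(\xi)$.

The component therefore has degree $\operatorname{mult}(\xi)/m$ over $\mathcal P_\xi$, and it contributes $\operatorname{mult}(\xi)[\mathcal P_\xi]$. $\square$

To apply the lemma, order the points of each $D_j$. Let $Q$ be the set of all $(r+1)d+k$ points, and take $Y=A\times C[Q]$, where $C[Q]$ is the Fulton–MacPherson space [FM].

The space $C[Q]$ has a boundary divisor $E_I$ for each $I\subset Q$ with $|I|\ge2$, and these cross normally. The diagonal where two given points agree pulls back to the sum of the $E_I$ with $I$ containing both. The strata correspond to rooted forests with leaf set $Q$. The expressions in Lemma 2.4 are therefore exactly (2.1), with $o_j$ attached to the divisor $\{\tau_j=0\}$.

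Push Lemma 2.4 forward to $\mathcal P$. The map $\hat\Gamma\to\Gamma'$ has degree $(d!)^{r+1}$. The stratum of a nonbinary forest has positive dimensional fibres over $C^Q$, so it contributes zero. The stratum of a binary forest maps birationally to the corresponding diagonal.

In a rigid forest every non-leaf vertex has a marked descendant, since otherwise its length occurs in no equation. So the trees without marked leaves are single leaves, and the rest of the forest has no automorphisms. A rigid forest in the sense of Section 2.1 thus has $\prod_jd!/(d-d_j)!$ labellings. For each of them, forgetting the order of the remaining points has degree $\prod_j(d-d_j)!$. These factors cancel $(d!)^{r+1}$.

What remains for each $\xi$ is the locus in $C^s\times(C_d)^{r+1}$ where
$$D_j\ge R_j:=\sum_b\nu_{jb}q_b\qquad\text{for all }j,$$
mapped to $S$ by $p_i=q_{b(i)}$. This locus is the zero scheme of a regular section of the bundle with fibre $\bigoplus_jH^0(\mathcal O(D_j)|_{R_j})$.

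The equivariant integral of $H^c$ over a coordinate subspace with index set $J$ is $h_{c-|J|+1}(\lambda_j:j\in J)$. Lemma 2.3 now gives
$$\beta_w=\sum_\xi\operatorname{mult}(\xi)\prod_ih_{c_i-|J_i|+1}\big(\lambda_{w(j)}:j\in J_i\big)\prod_{j:\ o_j>0}a_j\ \cdot\ \zeta_\xi,\tag{2.3}$$
where
$$\zeta_\xi=\int_{C^s}\prod_{i\le l}\eta_{b(i)}\prod_{j=0}^r\mathrm e\big(U_j^*\otimes\pi_*(\mathcal L|_{R_j})\big).$$
Here $\mathrm e$ is the Euler class, $\pi$ is the projection along the universal curve, and $\eta_b$ is the point class on the $b$-th factor of $C^s$.

### 2.5 The remaining integrals

The last step is a calculation of de Jonquières type; compare [ACGH, Ch. VIII].

**Lemma 2.5.** $\displaystyle\int_{\mathrm{Fl}}\zeta_\xi\prod_{j:\ o_j=0}a_j^{-1}=I_{g,d}(\xi,w).$

**Proof.** Represent $R\pi_*\mathcal L$ by a map of bundles $F_0\to F_1$ on $\operatorname{Pic}^d(C)$. The class $F_0-F_1$ has rank $d-g+1$ and total Chern class $e^{-\theta}$, where $\theta$ is the theta class [ACGH, Ch. VII]. The variety $\mathrm{Fl}$ is the zero scheme of a regular section of $\operatorname{Hom}(W_r,F_1)$ on the flag bundle of $F_0$.

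Apply the projective bundle formula $r+1$ times. Pushing a polynomial in the $u_j$ forward to $\operatorname{Pic}^d(C)$ amounts to multiplying it by
$$\prod_{j<j'}(u_{j'}-u_j)\ \prod_j\mathrm e\big(U_j^*\otimes R\pi_*\mathcal L\big)^{-1}$$
and taking the coefficient of $(u_0\cdots u_r)^{-1}$.

Multiplication by the Euler classes in $\zeta_\xi$ replaces $\mathcal L$ by $\mathcal L(-R_j)$ in the $j$-th factor. Write $t_b$ for $\eta_b$. Then that factor becomes
$$\bar u_j^{\,d_j-d+g-1}\exp(\theta_j/\bar u_j),$$
where $\theta_j$ is the pullback of $\theta$ under $(L,q)\mapsto L(-R_j)$.

Choose a symplectic basis $x^\alpha,y^\alpha$ of $H^1(C)$. Use the subscript $0$ for the corresponding classes on $\operatorname{Pic}^d(C)$, and the subscript $b$ for those on the $b$-th copy of $C$. Put $\nu_{j0}=-1$. Then
$$\sum_j\frac{\theta_j}{\bar u_j}=\sum_{\alpha=1}^g\ \sum_{b,b'=0}^sm_{bb'}\,x_b^\alpha y_{b'}^\alpha,\qquad m_{bb'}=\sum_j\frac{\nu_{jb}\nu_{jb'}}{\bar u_j}.$$

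A term of the exponential survives integration only if it is a product of pairs $x^\alpha_by^\alpha_b$ that includes $x_0^\alpha y_0^\alpha$ for every $\alpha$. For fixed $\alpha$, the coefficient of such a product is a principal minor of $(m_{bb'})$. So each $\alpha$ contributes the coefficient of $t_0$ in $\det(\delta_{bb'}+t_bm_{bb'})$.

By the identity $\det(1+AB)=\det(1+BA)$, this coefficient is $\Delta/\prod_j\bar u_j$. Raising it to the power $g$ gives (2.2), and integration over $C^s$ extracts the coefficient of $t_1\cdots t_s$. $\square$

Substituting (2.3) into Lemma 2.2 and using Lemma 2.5 gives (0.1) for every $r$-ordinary curve. Together with Proposition 1.2 and Theorem 0.2, this proves Theorem 0.1. $\square$

## 3. Applications

**Example 1.** Take $g=1$, $l=1$, $d\ge3$ and $r=\min(n,d-1)$. Then $N$ is the number $n_j\tau_d$ of [I, Theorem 0.1], and (0.1) gives it without recursion for every $j$-invariant. For $g=2$, the formula applies to every complex structure and every $n$.

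**Example 2.** Take $r=n$ and $l=0$. For each $n$ and all but finitely many $g$, formula (0.1) counts the nondegenerate maps from a general genus $g$ curve to $\mathbf P^n$ that meet the given constraints. There is no lower bound on the degree beyond $\rho\ge0$, so special linear series are included.

**Example 3.** As a check on the conventions, take $r=n=1$ and $l=k=2d-g+1$, with $\gamma_{i0}<\gamma_{i1}$. A tree with two marked leaves contributes zero, because (2.2) is then divisible by some $t_b^2$.

Rigidity now forces $o_1=0$. It also forces each tree to be either a single marked leaf, or a marked leaf joined to one leaf of colour $0$. These contribute factors $\lambda_{w(0)}$ and $u_0$ respectively. So $N$ is the coefficient of $u_0^du_1^d$ in
$$(u_1-u_0)(u_0+u_1)^g\sum_w\frac{(u_0+\lambda_{w(0)})^k}{(\lambda_{w(0)}-\lambda_{w(1)})\,a_1}.$$
Symmetrize in $u_0,u_1$ and apply Lagrange interpolation at the four points $u_j+\lambda_m$. The result is
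$$N=\int_{\mathrm{Gr}(2,d+1)}\sigma_1^g\sum_{a+b=k-3}\sigma_a\sigma_b,$$
which is the formula of Farkas and Lian [FL].
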